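\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\HH{\mathbb H}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{sta}{A}
\newtheorem*{stb}{B}
\newtheorem*{stc}{C}
\newtheorem*{std}{D}
\numberwithin{equation}{section}
\begin{document}
\title[Singularities and self-intersections of conjugate loci]
{Singularities and self-intersections of the conjugate loci
on ellipsoids and Liouville manifolds: the exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Itoh and Kiyohara showed that the first conjugate locus of a general point on an $n$-dimensional ellipsoid has only cuspidal edges and $D_4^+$ points as singularities. They proved the same for the first $n-1$ conjugate loci when the ellipsoid is close enough to a round sphere.

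We find the exact range of this description and give it a global counterpart. Let $n\ge3$ and $k\ge1$. The first $k(n-1)$ conjugate loci of all general points have only these singularities if and only if $k$ does not exceed an explicit number determined by the two longest and the two shortest axes. This is also exactly the condition for all these loci to be embedded topological spheres. We deduce the optimal pinching constants. The first conjugate locus is embedded whenever the longest axis is at most twice the shortest, and the factor two is optimal. The results on singularities hold for Liouville manifolds under a monotonicity condition independent of the dimension.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a compact Riemannian manifold of dimension $n\ge2$, let $S_pM$ be the sphere of unit vectors at $p\in M$, and let $\gamma_v$ be the geodesic with initial vector $v\in S_pM$. We write $\tau_1(v)\le\tau_2(v)\le\cdots$ for the positive times at which $\gamma_v$ is conjugate to $p$, each repeated according to its multiplicity. The $j$-th {\it conjugate locus} of $p$ is the image of the map
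\[
\Phi_j:S_pM\to M,\qquad \Phi_j(v)=\Exp_p(\tau_j(v)v).
\]
If $\Phi_j$ is injective, this locus is an embedded topological sphere.

Jacobi asserted that the first conjugate locus of a non-umbilic point on a two-dimensional ellipsoid has four cusps, and Itoh and Kiyohara proved it in \cite{IK1}. In higher dimensions they determined the cut locus of a general point \cite{IK2}, and then showed in \cite{IK} that its first conjugate locus has only cuspidal edges and $D_4^+$ singularities. They extended this to $j\le n-1$ under an inequality between zeros of Jacobi fields, which holds in an unspecified neighborhood of the round sphere. They did not examine the singularities of the later loci or the injectivity of $\Phi_j$ on $S_pM$. Sinclair \cite{Si} studied the later loci numerically for $n=2$. Waters and Cherrie \cite{WC} computed the first two loci for $n=3$, and conjectured that the conjugate locus always has the form of the focal set of an $(n-1)$-dimensional ellipsoid. In this paper we decide exactly how far the description of \cite{IK} extends, and we prove that the loci are embedded throughout that range.

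We state the results for the ellipsoid $M:\sum_{m=0}^nu_m^2/a_m=1$, where $a_0>\dots>a_n>0$. Let $\lambda_l\in[a_l,a_{l-1}]$ $(1\le l\le n)$ be the elliptic coordinates. A point $p$ is {\it general} if no $u_m$ vanishes at $p$. Define an endomorphism $B$ of $T_pM$ by $B\,\partial/\partial\lambda_l=\lambda_l\,\partial/\partial\lambda_l$. For $v\in S_pM$ let $B_v$ be its compression to $v^\perp$. The eigenvalues of $B_v$ satisfy $\lambda_{i+1}(p)\le b_i(v)\le\lambda_i(p)$ $(1\le i\le n-1)$. As in \cite{IK}, put
\[
C_i^+=\{v\,|\,b_i(v)=\lambda_i(p)\},\qquad C_i^-=\{v\,|\,b_i(v)=\lambda_{i+1}(p)\}.
\]
These are hypersurfaces of $S_pM$ whose boundaries consist of the vectors for which $b_i$ is a double eigenvalue. Consider the Jacobi field along $\gamma_v$ that vanishes at $p$ and whose initial derivative is an eigenvector for $b_i$. Let $r_i^k(v)$ be its $k$-th positive zero. The numbers $r_i^k(v)$ are all the conjugate times. We call a conjugate time {\it resonant} if it equals both $r_i^k(v)$ and $r_j^m(v)$ with $k\ne m$. The first step is local and needs no assumption on the axes.

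\begin{sta}[Theorem~\ref{thm:local}]
Let $p$ be general and $t=r_i^k(v)$. If $t$ is not resonant, then the germ of $\Exp_p$ at $tv$ is
\begin{enumerate}
\item a fold, if $v\notin C_i^+\cup C_i^-$;
\item a cusp, if $v$ is an interior point of $C_i^\pm$;
\item a $D_4^+$ Lagrangian singularity, if $v\in\partial C_i^\pm$.
\end{enumerate}
If $t$ is resonant, the germ is of none of these types.
\end{sta}

The map $v\mapsto\gamma_v(r_i^k(v))$ is thus an immersion in case (1) and a cuspidal edge in case (2). For $n=2$ there are no resonances, so every conjugate locus of a general point has four cusps, as predicted in \cite{Si}.

For $n\ge3$ the problem is to locate the first resonance. Put $A(\lambda)=\sqrt\lambda$ and $\rho(\lambda)=\sqrt{|(\lambda-a_1)(\lambda-a_{n-1})|}$. For $a_{n-1}\le\zeta\le a_1$ let
\begin{equation}\label{kappa}
\begin{aligned}
\kappa_+(\zeta)&=\int_{a_{n-1}}^{\zeta}\frac{A(\lambda)\,d\lambda}{(a_0-\lambda)\rho(\lambda)}
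\bigg/\int_{a_{n-1}}^{a_1}\frac{A(a_0)-A(\lambda)}{(a_0-\lambda)\rho(\lambda)}\,d\lambda,\\
\kappa_-(\zeta)&=\int_{\zeta}^{a_1}\frac{A(\lambda)\,d\lambda}{(\lambda-a_n)\rho(\lambda)}
\bigg/\int_{a_{n-1}}^{a_1}\frac{A(\lambda)-A(a_n)}{(\lambda-a_n)\rho(\lambda)}\,d\lambda,\\
\kappa(M)&=\max_\zeta\,\min\{\kappa_+(\zeta),\ \kappa_-(\zeta)-1\}.
\end{aligned}
\end{equation}
The number $\kappa(M)$ depends only on $a_0,a_1,a_{n-1},a_n$. Our main result is the following.

\begin{stb}[Theorems~\ref{thm:range} and \ref{thm:embed}]
For $n\ge3$ and $k\ge1$ the following are equivalent.
\begin{enumerate}
\item $k\le\kappa(M)$.
\item At every general point $p$, $r_1^k<r_{n-1}^{k+1}$ on $S_pM$.
\item At every general point $p$, the germ of $\Exp_p$ at $\tau_j(v)v$ is a fold, a cusp or a $D_4^+$ singularity for all $v\in S_pM$ and $j\le k(n-1)$.
\item At every general point, $\Phi_j$ is injective for all $j\le k(n-1)$.
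\end{enumerate}
When they hold, $\tau_{m(n-1)-i+1}=r_i^m$ for all $m\le k$ and all $i$.
\end{stb}

For $k=1$, the inequality in (2) is the closeness hypothesis of \cite{IK}. That hypothesis is therefore necessary as well as sufficient, and it can be read off from four axes. Since $\kappa(M)$ is finite, other singularities do occur on every such ellipsoid of dimension at least three. If only the longest and the shortest axis are known, we have the following.

\begin{stc}[Corollary~\ref{cor:pinch}]
Let $R_k$ be the root of the equation $\kappa_0(R)=k$, where $\kappa_0(R)$ is the value of \eqref{kappa} for $a_0=a_1=R$ and $a_{n-1}=a_n=1$. The conditions in {\bf B} hold whenever $a_0/a_n\le R_k$. In each dimension $n\ge3$ the constant $R_k$ is optimal.
\end{stc}

We have $R_k-1\sim4/(\pi k)$ as $k\to\infty$. A numerical evaluation, not used in the proofs, gives $R_1\approx2.4$, that is, a ratio of about $1.55$ between the extreme axes. The first conjugate locus stays embedded on a larger range.

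\begin{std}[Theorem~\ref{thm:quarter}]
Let $n\ge2$. If $a_0\le4a_n$, then $\Phi_1$ is injective at every general point. In each dimension the constant $4$ is optimal.
\end{std}

The paper \cite{IK} also treats the Liouville manifolds obtained by replacing $\sqrt\lambda$ with a positive function $A(\lambda)$. It assumes that $\tilde A(\lambda)=(\lambda-a_n)A(\lambda)$ satisfies $(-1)^j\tilde A^{(j)}>0$ for $2\le j\le n$. We prove {\bf A} and the equivalence of (1), (2), (3) in {\bf B} for Liouville manifolds, assuming these inequalities only for $j=2,3$. Injectivity is proved only for ellipsoids. We do not treat non-general points, and for $a_0>4a_n$ we do not decide which individual ellipsoids have embedded first conjugate loci.

In \S2 we reduce the Jacobi equation to one scalar equation with a parameter $\lambda$, and in \S3 we solve it by means of a holomorphic phase function. In \S4 we show that its zeros increase with $\lambda$. The number $\kappa(M)$ arises in \S5 from a linear extremal problem for the phase. Singularities are studied in \S6 and self-intersections in \S7.

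The parallel frame, the use of signs of abelian integrals, and the factor $\lambda-a_n$ come from \cite{IK2} and \cite{IK}. The identity \eqref{product} is the classical equation for a product of two solutions, familiar from finite-gap theory, whose relation to geodesics on quadrics is due to Moser \cite{Mo} and Kn\"orrer \cite{Kn}. The proof of Lemma~\ref{lem:var} was suggested by the geodesic equivalence of \cite{MT} and \cite{Ta}. The step function in \S5 is that of the Neyman--Pearson lemma, and \S7 adapts the usual uniqueness argument for monotone boundary conditions.

\subsection*{Preliminary remarks and notations}
A dot denotes the derivative in the arc length. Let $\HH$ be the upper half-plane. The square root of a product or quotient of monic real linear factors is defined on $\HH$ by taking the principal root of each factor. On $\R$ we use boundary values from $\HH$.

Let $\mathcal N$ be the algebra generated by the holomorphic functions on $\HH$ with values in a half-plane. It contains $(z-x)^{\pm1/2}$ for $x\in\R$ and lies in the Smirnov class. Let $\Psi\in\mathcal N$ be holomorphic at $\infty$ and real on $\R$ near $\infty$. Suppose that its boundary function becomes locally integrable after subtracting a finite sum $\sum e_j/(\lambda-x_j)$ with $e_j,x_j\in\R$. By Smirnov's theorem \cite[Theorem 2.11]{Du}, the difference is the Poisson integral of its boundary values. Hence
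\begin{equation}\label{cauchy}
\Psi(z)=\Psi(\infty)+\sum_j\frac{e_j}{z-x_j}-\frac1\pi\int_\R\frac{\im\Psi(\lambda)}{z-\lambda}\,d\lambda .
\end{equation}
We also use Lindel\"of's theorem: if a bounded holomorphic function on $\HH$ is continuous up to $\R$ outside a finite set, and its boundary function has both one-sided limits at a point, then these limits agree.

\section{Liouville manifolds}
We first recall some facts from \cite[\S\S2,3]{IK}. Constants $a_0>\dots>a_n>0$ and a positive $C^\infty$ function $A$ on $[a_n,a_0]$ determine a Riemannian manifold $M$ diffeomorphic to $S^n$. It carries continuous functions $\lambda_l:M\to[a_l,a_{l-1}]$, written $f_l(x_l)$ there. We extend $A$ to a positive smooth function on $\R$ and put
\[
Q(z)=\prod_{m=0}^n(z-a_m),\qquad U_p(z)=\prod_{l=1}^n(z-\lambda_l(p)).
\]
The hypersurface $N_m=\{p\,|\,U_p(a_m)=0\}$ is the fixed point set of an isometric reflection that preserves every $\lambda_l$. Points outside $\bigcup N_m$ are {\it general}. The reflections act transitively on the components of the set of general points, which we call {\it chambers}. On each chamber the $\lambda_l$ are coordinates and
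\[
g=-\sum_l\frac{A(\lambda_l)^2\,U_p'(\lambda_l)}{4Q(\lambda_l)}\,d\lambda_l^2 .
\]
The ellipsoid is the case where $A=\sqrt\lambda$ near $[a_n,a_0]$. There $U_u(a_m)=Q'(a_m)u_m^2/a_m$.

Define $B$, $B_v$ and $b_i$ as in \S1, and let
\[
P(z)=\prod_{i=1}^{n-1}(z-b_i)=U_p(z)\,\langle(z-B)^{-1}v,v\rangle .
\]
Up to sign, this is the polynomial of \cite[\S3]{IK} formed from the smooth quadratic first integrals. Thus $P$ is constant along geodesics. Its coefficient of $z^{n-2}$ is $\langle Bv,v\rangle-\tr B$, so $B$ extends smoothly to $M$.

Along a geodesic $\gamma(s)$ we write $U=U_{\gamma(s)}$. If $v_l$ are the components of $\dot\gamma$ in an orthonormal eigenbasis of $B$, then, where the eigenvalues are simple,
\begin{equation}\label{motion}
P(\lambda_l)=v_l^2\,U'(\lambda_l),\qquad
\dot\lambda_l^2=-\frac{4P(\lambda_l)Q(\lambda_l)}{A(\lambda_l)^2\,U'(\lambda_l)^2}.
\end{equation}
With the conventions $b_0=a_0$ and $b_n=a_n$, the function $\lambda_l$ stays in
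\[
G_l=[\max(a_l,b_l),\ \min(a_{l-1},b_{l-1})].
\]
The end points of $G_1,\dots,G_n$ are the $2n$ roots of $PQ$. We put $G=\bigcup G_l$. A unit vector, or its geodesic, is {\it regular} if its base point is general and $PQ$ has simple roots. Regular vectors are dense in the unit tangent bundle $SM$. Along a regular geodesic each $\lambda_l$ moves back and forth between the ends of $G_l$.

Move $v$ in a direction $w\perp v$, and identify nearby spaces $v^\perp$ by orthogonal projection. Then
\begin{equation}\label{dB}
\partial_w\langle B_v\xi,\xi\rangle=-2\langle w,\xi\rangle\langle Bv,\xi\rangle\qquad(\xi\perp v).
\end{equation}
In particular a simple eigenvalue $b$ with unit eigenvector $V$ has gradient $-2\beta V$ on $S_pM$, where $\beta=\langle Bv,V\rangle$. Note that $BV=bV+\beta v$. Taking the residue of $U/P$ at $b$ gives $U(b)=-P'(b)\beta^2$.

Now divide the function $PQ/A^2$ of $\lambda$ by $U_p^2$, with a polynomial remainder of degree less than $2n$. Call the quotient $K(\lambda,v)$. It is unique because the roots of $U_p$ are real, and it is smooth on $\R\times SM$ by the division theorem \cite[Chapter IV]{GG}. Consider the equation
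\begin{equation}\label{scalar}
\ddot\psi+K(\lambda,\dot\gamma(s))\,\psi=0 .
\end{equation}

\begin{prop}\label{prop:scalar}
Along every geodesic,
\begin{equation}\label{product}
2U\ddot U-\dot U^2+4KU^2=4PQ/A^2 ,
\end{equation}
and $B_{\dot\gamma}$ is parallel. Let $V$ be a parallel unit field of eigenvectors of $B_{\dot\gamma}$ with eigenvalue $b$. Then $\psi V$ is a Jacobi field if and only if $\psi$ solves \eqref{scalar} with $\lambda=b$. One solution is $\beta=\langle B\dot\gamma,V\rangle$.
\end{prop}
\begin{proof}
By continuity it suffices to treat regular geodesics. We have $\dot U(\lambda_l)=-U'(\lambda_l)\dot\lambda_l$, so \eqref{motion} says that $-\dot U^2=4PQ/A^2$ at $\lambda=\lambda_l$. Differentiating this in $s$, we find that $2U\ddot U-\dot U^2$ and $4PQ/A^2$ also have the same $\lambda$-derivative at $\lambda_l$. The former is a polynomial of degree less than $2n$. This proves \eqref{product}.

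The Hamiltonian vector field of the first integral $b$ projects to a Jacobi field, which is $-2\beta V$ by \eqref{dB}. By \cite[Proposition 5.1]{IK2} (see also \cite[\S5]{IK}), this projection is a function times a parallel field. So the eigenvector $V$ is parallel. Substituting $U(b)=-P'(b)\beta^2$ into \eqref{product} gives $\ddot\beta+K(b,\dot\gamma)\beta=0$. Hence the curvature operator acts on $V$ as $K(b,\dot\gamma)$.
\end{proof}

Let $y(s,\lambda,v)$ and $X(s,\lambda,v)$ be the solutions of \eqref{scalar} along $\gamma_v$ with
\[
y=0,\quad\dot y=1,\quad X=U_p,\quad \dot X=\tfrac12\dot U\qquad\text{at }s=0 .
\]
Let $r^k(\lambda)=r^k(\lambda,v)$ be the $k$-th positive zero of $y$. We put $r^0=0$, and $r^k=\infty$ if there is no such zero. Since the zeros are simple, $r^k$ is continuous with values in $(0,\infty]$ for $k\ge1$, and smooth where finite. By the proposition,
\[
r_i^k(v)=r^k(b_i(v),v).
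\]
On the ellipsoid the division gives
\begin{equation}\label{string}
K=\nu/\lambda,\qquad \nu=P(0)Q(0)/U(0)^2>0 .
\end{equation}
By Sturm's theory, $r^k$ is then finite and $\partial_\lambda r^k>0$ on $[a_n,a_0]\times SM$. Moreover $u_m$ solves \eqref{scalar} with $\lambda=a_m$, by \eqref{product}.

Finally we describe the closed geodesic $\Gamma_{l,m}=\bigcap_{j\ne l,m}N_j$ $(l<m)$. The normal of $N_j$ is an eigenvector of $B$ with eigenvalue $a_j$. Hence $P=\prod_{j\ne l,m}(z-a_j)$ along $\Gamma_{l,m}$, and $U=PU_1$ with $U_1=z-f(s)$. The identity \eqref{product} becomes
\begin{equation}\label{planar}
2U_1\ddot U_1-\dot U_1^2+4KU_1^2=4(\lambda-a_l)(\lambda-a_m)/A^2 .
\end{equation}
It follows that $f=a_m\cos^2\varphi+a_l\sin^2\varphi$ with $\dot\varphi=1/A(f)$. It also follows that $\sin\varphi$ and $\cos\varphi$ solve \eqref{scalar} for $\lambda=a_m$ and $\lambda=a_l$ respectively. Since $\cos\varphi$ has $k+1$ zeros in $(0,(k+1)\pi)$, Sturm's separation theorem gives
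\begin{equation}\label{base}
r^k(a_0,v)<r^{k+1}(a_n,v)\quad\text{if $v$ is tangent to $\Gamma_{0,n}$ at a point of $N_n$.}
\end{equation}

\section{Geodesic equations and the phase function}
Let $\gamma:[0,t]\to M$ be a geodesic from a general point $p$ to a point $q$. Put
\[
F(z)=\sqrt{P(z)Q(z)}\int_0^t\frac{ds}{U_{\gamma(s)}(z)} .
\]
This function is holomorphic outside $G$ and real on $\R\setminus G$, and $F(\infty)=t$. Let $z\in\HH$. Since $\lambda_l\in G_l$, the number $|\arg(\sqrt{PQ}/U)|$ is at most half the sum of the angles under which the $G_l$ are seen from $z$. Hence $\re(\sqrt{PQ}/U)>0$. In particular $\re F>0$ on $\HH$, and $F\in\mathcal N$.

Let $Z$ be the set of roots of $PQU_pU_q$. The proof below shows that $F$ extends continuously to $\R\setminus Z$. There we define the {\it phase}
\[
\Theta=\omega+i\eta=F/A .
\]
Its real part $\omega$ is nondecreasing in $t$. Statements about $\Theta$ on an interval will refer to the points outside $Z$.

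\begin{lemma}\label{lem:phase}
On $\R\setminus Z$ we have
\begin{equation}\label{trig}
\sqrt{U_pU_q}\,\cos\Theta=X(t,\lambda),\qquad
\sqrt{U_pU_q}\,\sin\Theta=\frac{\sqrt{PQ}}{A}\,y(t,\lambda),
\end{equation}
and the following hold.
\begin{enumerate}
\item Outside $G$, $\eta=0$. On $G$ the function $\omega$ is locally constant. It is an odd multiple of $\pi/2$ where $U_pU_q<0$, and a multiple of $\pi$ on the rest of $G$.
\item If $t\le r^m(\lambda)$, then $\omega\le m\pi$. If $t\ge r^m(\lambda)$, then $\omega\ge m\pi$.
\item Let $\lambda\in G$ and $r^m(\lambda)<t<r^{m+1}(\lambda)$. If $\omega=m\pi$, then $\eta U_p/Q<0$. If $\omega=(m+1)\pi$, then $\eta U_p/Q>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $\Theta$ as a function of the upper limit of integration. By \eqref{product}, $\sqrt U e^{\pm i\Theta}$ solve \eqref{scalar} wherever $U\ne0$. If $\lambda\notin G$, then $U$ never vanishes and $\Theta$ is real and increasing. All the assertions follow in this case.

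Let $\lambda\in G\setminus Z$, so that $PQ<0$. At a zero of $s\mapsto U(\lambda)$ we have $\dot U^2=-4PQ/A^2\neq0$, and one simple root $\lambda_l$ crosses $\lambda$ with nonzero speed. By Plemelj's formula $F$ is continuous up to $\lambda$, and near this zero $\Theta=\pm\frac i2\log U+(\text{smooth})$. So $\sqrt Ue^{\pm i\Theta}$ remain smooth solutions, which proves \eqref{trig}. Moreover $\omega$ increases by $\pi/2$ at each zero and is constant in between. This proves (1).

By \eqref{trig}, $U_pU$ is the product of the two real solutions $X\pm\sqrt{|PQ|}\,y/A$. They are independent of each other and of $y$. Each has exactly one zero between consecutive zeros of $y$, and this gives (2).

The numbers of roots of $U_p$ and of $U_q$ above a given point differ by at most one. Where $U_pU_q>0$ they are therefore equal, and $\sqrt{U_pU_q}$ has the sign of $U_p$. On $G$ we have $\sqrt{PQ}=-iQ\sqrt{|P/Q|}$. In the situation of (3), it follows that $\im\sin\Theta=\cos\omega\sinh\eta$ has the sign of $(-1)^{m+1}U_p/Q$.
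\end{proof}

By continuity, for every geodesic and every $\lambda$ we obtain
\begin{equation}\label{pell}
X^2+PQ\,y^2/A^2=U_pU_q .
\end{equation}

\begin{lemma}\label{lem:edge}
Let $x\in\R$.
\begin{enumerate}
\item As $\lambda\to x$, $\Theta=O(\log|\lambda-x|)$. If $\sin\Theta$ or $\cos\Theta$ is bounded near $x$, then $\Theta$ extends continuously to $x$, and $\Theta(\lambda)=\Theta(x)+O(|\lambda-x|^{1/2})$.
\item Let $t=r^k(x)$. Then $\Theta$ is continuous at $x$. Either $U_p(x)U_q(x)>0$ and $\Theta(x)=k\pi$, or $x=\lambda_l(p)=\lambda_l(q)$ for some $l$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The function $\omega$ is locally bounded, and \eqref{trig} gives the logarithmic bound for $\eta$. On either side of $x$, each of $\sin\Theta$ and $\cos\Theta$ is a smooth function times an integral power of $|\lambda-x|^{1/2}$. If one is bounded, both are, and both have one-sided limits with the stated error. Then so does $\Theta$. Its two limits agree by Lindel\"of's theorem applied to $1/(1+F)$.

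(2) Suppose $U_p(x)\ne0$. Then $X(\cdot,x)$ is independent of $y(\cdot,x)$, so it has $k$ zeros in $(0,t)$ and does not vanish at $t$. Thus $U_pU_q=X^2>0$ at $x$, and $\cos\Theta(x)=(-1)^k$. Since $|\omega-k\pi|\le\pi$ near $x$, we get $\Theta(x)=k\pi$.

Applying \eqref{pell} in the same way to the reversed geodesic, we see that $U_q(x)\neq0$ implies $U_p(x)\ne0$. So if $x=\lambda_l(p)$, then $x=\lambda_l(q)$. In this case $U_pU_q$ has a double root at $x$, and $\sin\Theta$ is bounded.
\end{proof}

\begin{lemma}\label{lem:var}
Let $v\in SM$, $B_vw=bw$ and $y(t,b,v)=0$. Then the derivative of $y(t,b,\cdot)$ in the direction $w$, with $t$ and $b$ fixed, is
\[
\partial_wy=-\langle Bv,w\rangle\,\partial_\lambda y(t,b,v).
\]
\end{lemma}
\begin{proof}
The formula is linear in $w$. Eigenbases for regular vectors tending to $v$ subconverge to an eigenbasis for $v$. So we may assume that $v$ is regular and $w=V(0)$, with $V$ and $\beta$ as in Proposition~\ref{prop:scalar}. We have
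\[
(\lambda-b)\,dU(V)=\beta\dot U-2\dot\beta U .
\]
Indeed, both sides have degree at most $n$ in $\lambda$. They vanish at $b$ because $U(b)=-P'(b)\beta^2$, and they agree at each $\lambda_l$ because $(B-b)V=\beta\dot\gamma$.

The variation field of $\gamma_v$ is $y_bV$, where $y_b=y(\cdot,b,v)$. By \eqref{dB}, $\partial_wP=2\beta(0)P/(\lambda-b)$. Also $\beta(0)=\beta\dot y_b-\dot\beta y_b$. Combining these formulas, we get for $\lambda\notin G$
\[
\partial_w\frac{\sqrt{PQ}}U=\frac{\sqrt{PQ}}{\lambda-b}\,\frac d{ds}\Big(\frac{\beta y_b}U\Big).
\]
Since $y_b(0)=y_b(t)=0$, we have $\partial_w\Theta=0$ and $\partial_wU_q=0$. Then \eqref{trig} gives $\partial_w(\sqrt P\,y)=0$, that is,
\[
\partial_wy(t,\lambda)=-\beta(0)\,y(t,\lambda)/(\lambda-b).
\]
Now let $\lambda\to b$ from outside $G$.
\end{proof}

\section{A monotonicity condition independent of the dimension}
{\it In the rest of the paper we assume that} $\tilde A(\lambda)=(\lambda-a_n)A(\lambda)$ {\it satisfies}
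\begin{equation}\label{cond}
\tilde A''>0,\qquad \tilde A'''<0\qquad\text{on }[a_n,a_0].
\end{equation}
This holds for $A=\sqrt\lambda$ and is preserved by convex combinations. Write
\[
\tilde A[\xi,\lambda]=\frac{\tilde A(\xi)-\tilde A(\lambda)}{\xi-\lambda}=\int_0^1\tilde A'(s\xi+(1-s)\lambda)\,ds .
\]
The first $\xi$-derivative of this function is positive and the second is negative. In particular $A'>0$, so the denominators in \eqref{kappa} are positive.

\begin{prop}\label{prop:mono}
For every $v\in SM$ and $k\ge1$, the function $r^k(\cdot,v)$ is finite and nondecreasing on $[a_n,a_0]$. If the base point is general, then $\partial_\lambda r^k>0$ there.
\end{prop}
\begin{proof}
Let the base point $p$ be general, and {\it assume} for the moment that $r^k(\cdot,v)$ is finite and nondecreasing. We claim that then
\begin{equation}\label{claim}
r^k\le k\pi\max\tilde A',\qquad\partial_\lambda r^k>0\qquad\text{on }[a_n,a_0].
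\end{equation}

Fix $x\in[a_n,a_0]$ and take $t=r^k(x)$. By Lemmas~\ref{lem:phase} and \ref{lem:edge}, we have $\omega\ge k\pi$ on $[a_n,x)$, $\omega\le k\pi$ on $(x,a_0]$, and $\omega(x)=k\pi$. Hence $\omega=k\pi$ on $G$ near $x$. Let $d\mu=\pi^{-1}\sqrt{|P/Q|}\,d\lambda$ on $G$. The formula \eqref{cauchy} gives
\[
\sqrt{P/Q}=\int\frac{d\mu}{z-\lambda},\qquad
(z-a_n)F\sqrt{P/Q}=t+\int\frac{\tilde A\,\omega\,d\mu}{z-\lambda}.
\]
So $\mu$ has mass one. Outside the support of $(\omega-k\pi)\mu$, the function $\Xi=\tilde A\,(\Theta-k\pi)\sqrt{P/Q}$ is given by
\begin{equation}\label{Xi}
\Xi(\xi)=t+\int\frac{\tilde A(\lambda)(\omega(\lambda)-k\pi)}{\xi-\lambda}\,d\mu(\lambda)
-k\pi\int\tilde A[\xi,\lambda]\,d\mu(\lambda).
\end{equation}
If $x$ is not a root of $QU_p$, then $\Xi(x)=0$ and the first integrand is nonnegative at $\xi=x$. This proves the bound in \eqref{claim} for such $x$, and by continuity for all $x$.

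Suppose that $\partial_\lambda r^k(x)=0$, so that $y(t,\cdot)$ has a multiple zero at $x$. We attach to $x$ a list of points:
\[
\begin{array}{ll}
x,\ x,\ b_j&\text{if }\lambda_{j+1}(p)<x<\lambda_j(p)\quad(1\le j\le n,\ \lambda_{n+1}=-\infty),\\
b_j,\ x,\ b_{j-1}&\text{if }x=\lambda_j(p)\quad(2\le j\le n),\\
b_1,\ x&\text{if }x=\lambda_1(p),\\
x,\ x&\text{if }x>\lambda_1(p).
\end{array}
\]
By Lemma~\ref{lem:edge}(2), $x$ has the same position relative to the $\lambda_l(q)$ as to the $\lambda_l(p)$. Let $I$ be the convex hull of the list. The open interval between $a_m$ and $b_m$ never meets $G$. Therefore every point of $(I\cap G)\setminus Z$ is joined to $x$ by an interval whose interior lies in $G\setminus Z$. Thus $\omega=k\pi$ on $I\cap G$, and \eqref{Xi} is valid in the interior of $I$ and near $x$.

We show that $\Xi$ vanishes at the listed points, with the listed multiplicities. By \eqref{trig}, $\sin\Theta(x)=0$. Hence $\Theta(x)=k\pi$, and near $x$
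\[
\Xi=O\big((\lambda-a_n)P\,y/\sqrt{U_pU_q}\,\big).
\]
This gives the required order at $x$. Let $b\ne x$ be a listed point. Then $\tilde A\sqrt{P/Q}=O(|\lambda-b|^{1/2})$, and so $\Xi\to0$ at $b$, unless $b=b_m=a_m$ with $m<n$. In that case $b$ is an interior point of $G$, a double root of $PQ$, and at most a simple root of $U_pU_q$. So $\sin\Theta\to0$, and $\Theta\to k\pi$ as $\lambda\to b$ in $I$. Again $\Xi\to0$.

The measure $(\omega-k\pi)\mu$ is nonnegative to the left of $I$ and nonpositive to the right. By \eqref{Xi} and \eqref{cond}, $\Xi''>0$ in the interior of $I$ and near $x$. This excludes three zeros. In the last two cases of the list we have $\omega=k\pi$ on $[x,a_0]$, hence $\omega\ge k\pi$ on all of $G$. Then \eqref{Xi} gives $\Xi'<0$, which excludes two zeros. This proves \eqref{claim}.

It remains to remove the assumption. Let $v$ be regular, and put $A_\vartheta=(1-\vartheta)\sqrt\lambda+\vartheta A$ for $0\le\vartheta\le1$. On the manifold defined by $A_\vartheta$, take a geodesic with the same $P$, the same initial values of the $\lambda_l$, and the same initial signs of the $\dot\lambda_l$. In angular variables on the disjoint intervals $G_l$, the equations \eqref{motion} form a smooth system on a torus, depending smoothly on $\vartheta$. So \eqref{scalar} depends smoothly on $\vartheta$.

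The set of $\vartheta$ for which $r^k$ is finite and nondecreasing contains $0$, by \eqref{string}. It is closed by the first inequality in \eqref{claim} and open by the second. So it contains $1$. By density and the uniform bound, $r^k(\cdot,v)$ is finite and nondecreasing for all $v\in SM$. Now \eqref{claim} applies at every general point.
\end{proof}

\begin{cor}\label{cor:gap}
Let $p$ be general and $t=r^k(\lambda_l(p))$. Then $\lambda_l(q)=\lambda_l(p)$, and on $G_l$ we have $\omega=k\pi$ and $\eta<0$. Consequently $\omega\le k\pi$ on $G_l$ for smaller $t$, and $\omega\ge k\pi$ on $G_l$ for larger $t$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:edge}(2), $\lambda_l(q)=\lambda_l(p)$. The interior of $G_l$ contains no other point of $Z$, and $\omega$ is continuous at this point with value $k\pi$. So $\omega=k\pi$ on $G_l$. To the left of $\lambda_l(p)$ in $G_l$ we have $U_p/Q>0$ and, by Lemma~\ref{lem:phase}(2), $r^k(\lambda)<t<r^{k+1}(\lambda)$. To the right we have $U_p/Q<0$ and $r^{k-1}(\lambda)<t<r^k(\lambda)$. Lemma~\ref{lem:phase}(3) gives $\eta<0$ on both sides.
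\end{proof}

\section{The order of the zeros of Jacobi fields}
In this section $n\ge3$. On $[a_{n-1},a_1]$ consider the probability measures
\[
dh_m=\frac{\rho(a_m)\,d\lambda}{\pi|a_m-\lambda|\,\rho(\lambda)}\qquad(m=0,n).
\]
Let $\omega_\zeta$ be the step function equal to $(k+1)\pi$ for $\lambda<\zeta$ and to $k\pi$ for $\lambda>\zeta$. The inequalities $\kappa_+(\zeta)\ge k$ and $\kappa_-(\zeta)\ge k+1$ are respectively equivalent to
\begin{equation}\label{Ck}
\int A\,\omega_\zeta\,dh_0\ge k\pi A(a_0),\qquad
\int A\,\omega_\zeta\,dh_n\le(k+1)\pi A(a_n).
\end{equation}
Thus $k\le\kappa(M)$ if and only if both hold for some $\zeta$.

\begin{prop}\label{prop:order}
Let $k\le\kappa(M)$. Then $kA(a_0)\le(k+1)A(a_n)$, and
\[
r^k(\lambda_1(p),v)<r^{k+1}(\lambda_n(p),v)
\]
for every general point $p$ and every $v\in S_pM$.
\end{prop}
\begin{proof}
Choose $\zeta$ satisfying \eqref{Ck}, and put
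\[
c_0=\frac{a_0-\zeta}{\rho(a_0)},\qquad c_n=\frac{\zeta-a_n}{\rho(a_n)},\qquad\sigma=c_0h_0-c_nh_n .
\]
The density of $\sigma$ has the sign of $\lambda-\zeta$, and \eqref{Ck} gives
\begin{equation}\label{dual}
c_0k\pi A(a_0)-c_n(k+1)\pi A(a_n)\le\int A\,\omega_\zeta\,d\sigma .
\end{equation}
Since $A$ increases, the right side is at most
\[
k\pi A(a_0)\,\sigma([\zeta,a_1])+(k+1)\pi A(a_n)\,\sigma([a_{n-1},\zeta]).
\]
Both $c_0-\sigma([\zeta,a_1])$ and $c_n+\sigma([a_{n-1},\zeta])$ are equal to the positive number $c_0h_0([a_{n-1},\zeta])+c_nh_n([\zeta,a_1])$. The first assertion follows.

Suppose that $t=r^k(\lambda_1(p),v)=r^{k+1}(\lambda_n(p),v)$ at a general point $p$. By Corollary~\ref{cor:gap} and \eqref{trig}, we have $\Theta(a_0)=k\pi$ and $\Theta(a_n)=(k+1)\pi$, and $\eta<0$ on $G_1\cup G_n$. On $[a_{n-1},a_1]$ we have $k\pi\le\omega\le(k+1)\pi$, so $(\omega-\omega_\zeta)\sigma\ge0$. Let
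\[
L(z)=\frac{(a_0-a_n)(z-\zeta)}{(z-a_0)(z-a_n)\sqrt{(z-a_1)(z-a_{n-1})}} .
\]
Its residues at $a_0$ and $a_n$ are $c_0$ and $-c_n$. It is negative on $G_1\cup G_n$, and $L\,d\lambda=i\pi\,d\sigma$ on $[a_{n-1},a_1]$. By Lemma~\ref{lem:edge}(1), the formula \eqref{cauchy} applies to $FL$. Since $FL=O(z^{-2})$, the coefficient of $1/z$ vanishes:
\begin{align*}
c_0k\pi A(a_0)-c_n(k+1)\pi A(a_n)
&=\int A\,\omega\,d\sigma+\frac1\pi\int_{G_1\cup G_n}A\,\eta\,L\,d\lambda\\
&>\int A\,\omega_\zeta\,d\sigma .
\end{align*}
The inequality is strict because $G_1\supset[\lambda_1(p),a_0]$ has positive length. This contradicts \eqref{dual}.

Thus the continuous function $r^{k+1}(\lambda_n(p),v)-r^k(\lambda_1(p),v)$ on $SM$ has no zero over a chamber. It is invariant under the reflections, and it is positive somewhere by \eqref{base} and Proposition~\ref{prop:mono}. So it is positive over every chamber.
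\end{proof}

\begin{prop}\label{prop:reverse}
If $k>\kappa(M)$, then some unit vector $v$ tangent to $\Gamma_{1,n-1}$ satisfies
\[
r_1^k(v)=r^k(a_0,v)>r^{k+1}(a_n,v)=r_{n-1}^{k+1}(v).
\]
\end{prop}
\begin{proof}
The sets of $\zeta$ for which the first, respectively the second, inequality in \eqref{Ck} fails are open and cover $[a_{n-1},a_1]$. They contain $a_{n-1}$ and $a_1$ respectively. Hence both inequalities fail for some $\zeta$.

Along $\Gamma_{1,n-1}$ we have $b_1=a_0$ and $b_{n-1}=a_n$. By \eqref{planar}, for $m=0,n$ the function $y(t,a_m)$ is a positive multiple of $\sin\theta_m(t)$, where
\[
\theta_m(t)=\frac{\rho(a_m)}{A(a_m)}\int_0^t\frac{ds}{|a_m-f(s)|},\qquad ds=\frac{A(f)\,|df|}{2\rho(f)}.
\]
Choose $\varphi_0\in[0,\pi/2]$ so that $f=\zeta$ at $\varphi=\varphi_0$. Take the arc $-\varphi_0\le\varphi\le k\pi+\varphi_0$, and let $t$ be its length. Along it $f$ covers $(a_{n-1},\zeta)$ exactly $2k+2$ times and $(\zeta,a_1)$ exactly $2k$ times. Thus $A(a_m)\theta_m(t)=\int A\omega_\zeta\,dh_m$. So $\theta_0(t)<k\pi$ and $\theta_n(t)>(k+1)\pi$, which means $r^{k+1}(a_n)<t<r^k(a_0)$.
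\end{proof}

For ellipsoids $\kappa(M)$ is invariant under scaling. When $a_0=a_1=R$ and $a_{n-1}=a_n=1$, substitute $\lambda=\cos^2\varphi+R\sin^2\varphi$ in \eqref{kappa}. With $\varphi_0$ corresponding to $\zeta$, this gives
\begin{equation}\label{limit}
\kappa_+=\frac{\int_0^{\varphi_0}\sqrt\lambda\,\sec^2\varphi\,d\varphi}
{\int_0^{\pi/2}(\sqrt R-\sqrt\lambda)\sec^2\varphi\,d\varphi},\quad
\kappa_-=\frac{\int_{\varphi_0}^{\pi/2}\sqrt\lambda\,\csc^2\varphi\,d\varphi}
{\int_0^{\pi/2}(\sqrt\lambda-1)\csc^2\varphi\,d\varphi}.
\end{equation}
As $\varphi_0$ runs over $(0,\pi/2)$, $\kappa_+$ increases from $0$ to $\infty$ and $\kappa_-$ decreases from $\infty$ to $0$. So $\kappa_0(R)$ is the value of $\kappa_+$ at the unique point where $\kappa_+=\kappa_--1$. For fixed $\varphi_0$ the integrals are continuous in the axes. Hence $\kappa$ is continuous in the axes, including these limiting ones.

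\begin{cor}\label{cor:pinch}
The equation $\kappa_0(R)=k$ has a unique root $R_k>1$. Every ellipsoid with $a_0/a_n\le R_k$ has $\kappa(M)\ge k$. For every $R>R_k$ and $n\ge3$, some $n$-dimensional ellipsoid with $a_0/a_n=R$ has $\kappa(M)<k$.
\end{cor}
\begin{proof}
As $R$ grows, $\sqrt{\lambda/R}$ strictly decreases and $(\sqrt\lambda-1)/\sqrt R$ increases. So both quotients in \eqref{limit} strictly decrease, and so does $\kappa_0$. As $R\to1$, $(R-1)\kappa_\pm\to\frac4\pi(\tan\varphi_0)^{\pm1}$, whence $\kappa_0\sim4/(\pi(R-1))$. If $\kappa_0(R)>k$, then Proposition~\ref{prop:order}, applied to nearby ellipsoids, gives $R\le(1+1/k)^2$. Thus $R_k$ exists and is unique.

Let $a_n=1$ and $a_0=R<R_k$. Then $M$ is a totally geodesic section of the $(n+2)$-dimensional ellipsoid $M'$ with the additional constants $R+\epsilon$ and $1-\epsilon$. For small $\epsilon>0$ we have $\kappa(M')>k$. Along a geodesic of $M$, the function $\nu$ in \eqref{string} is the same for $M$ and $M'$. Proposition~\ref{prop:order} for $M'$ gives, by continuity, $r^k(R+\epsilon,v)\le r^{k+1}(1-\epsilon,v)$ on $SM$. Hence $r^k(a_0,v)<r^{k+1}(a_n,v)$, and $\kappa(M)\ge k$ by Proposition~\ref{prop:reverse}. The case $R=R_k$ follows by continuity. If $R>R_k$, then $\kappa(M)<k$ when $a_1$ is close to $a_0$ and $a_{n-1}$ is close to $a_n$.
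\end{proof}

\section{Singularities of the conjugate loci}
\subsection{Criteria}
A {\it fold} and a {\it cusp} are map germs equivalent to $(x_1^2,x_2,\dots,x_n)$ and $(x_1^3+x_1x_2,x_2,\dots,x_n)$ respectively. Consider a germ of corank one whose Jacobian is a nonvanishing multiple of a function $J$ with $dJ\ne0$. Let $V$ be a vector field spanning the kernel along $J=0$. The germ is a fold if $VJ\neq0$, and a cusp if $VJ=0$ and $V^2J\ne0$ (see \cite[Appendix]{SUY}).

A Lagrangian map germ with kernel $E$, such as a germ of $\Exp_p$, has a generating family $\langle\xi,x'\rangle+\mathcal S(\xi,x'')$, where $\xi\in E$ and $\mathcal S_{\xi\xi}(0)=0$. In these coordinates the map is $(\xi,x'')\mapsto(-\mathcal S_\xi,x'')$. It is a $D_4^+$ singularity exactly when $\mathcal S(\xi,0)$ is equivalent to $\xi_1^3+\xi_1\xi_2^2$ and the family is versal (see \cite{AGV} or \cite[\S7.1]{IK}).

Let $D$ be the differential of $\mathcal S_{\xi\xi}$ at $0$. It takes values in the quadratic forms on $E$. It is the intrinsic derivative of the differential of the map, with the cokernel identified with $E^*$ by the symplectic form. The germ $\xi_1^3+\xi_1\xi_2^2$ is $3$-determined, and its Jacobian ideal contains all germs of order three. The standard versality criterion therefore takes the following form. {\it The singularity is $D_4^+$ if and only if $\dim E=2$, the cubic form $D(\xi)(\xi)$ on $E$ is linearly equivalent to $\xi_1^3+\xi_1\xi_2^2$, and $D$ is surjective.}

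\subsection{The germs of the exponential map}
\begin{thm}\label{thm:local}
The statement {\bf A} holds on every Liouville manifold satisfying \eqref{cond}.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:scalar}, the derivative of $\Exp_p(tv)$ in $v$ is, up to parallel transport, the operator $T=y(t,B_v,v)$ on $v^\perp$. Its kernel $E$ is the sum of the eigenspaces of $B_v$ whose eigenvalues are zeros of $y(t,\cdot,v)$. By Proposition~\ref{prop:mono}, there is more than one summand exactly when $t$ is resonant.

Suppose first that $\dim E=1$. Then $b=b_i$, its unit eigenvector $V$, and $r=r_i^k$ are smooth near $v$, and we may take $J=t-r$. By \eqref{dB} and Lemma~\ref{lem:var},
\begin{equation}\label{Vr}
Vb=-2\beta,\qquad Vr=-3\beta\,\partial_\lambda r^k=\tfrac32\,\partial_\lambda r^k\cdot Vb .
\end{equation}
If $v\notin C_i^\pm$, then $b$ is not an eigenvalue of $B$. So $\beta\ne0$, and the germ is a fold.

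Otherwise $b=\lambda_l(p)$ with $l=i$ or $l=i+1$. Then $v_l=0$, and $V$ is the $l$-th eigenvector of $B$. By \eqref{motion}, near $v$ the function $b-\lambda_l(p)$ is a nonvanishing multiple of $v_l^2$. Since $Vv_l=\pm1$, we get $Vb=0$ and $V^2b\ne0$. By \eqref{Vr} the germ is a cusp.

Suppose next that $\dim E\ge2$. Up to a nonzero constant, $D$ sends a variation $\delta$ of $(t,v)$ to the form $\langle(\delta T)\xi,\dot T\xi\rangle$ on $E$. Let $b$ be an eigenvalue with $t=r^m(b,v)$. Let $\lambda^*(t,v)$ be the nearby solution of $t=r^m(\lambda^*,v)$, so that $\partial_t\lambda^*>0$. The operator $T$ preserves the smooth spectral subspace of $B_v$ that belongs to the eigenvalues near $b$. On this subspace it is the product of $B_v-\lambda^*$ and an invertible operator which is scalar at the given point. It follows that every form in the image of $D$ is block diagonal with respect to the eigenspaces. In the resonant case $D$ is therefore not surjective. The germ is then not $D_4^+$, and it is neither a fold nor a cusp since $\dim E\ge2$.

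In the remaining case $E$ is a single eigenspace, of dimension two, and $v\in\partial C_i^\pm$. The linear form $\ell(\xi)=\langle Bv,\xi\rangle$ on $E$ is nonzero, since otherwise $B$ would have a double eigenvalue. Lemma~\ref{lem:var} gives $\partial_w\lambda^*=\ell(w)$ for $w\in E$. By \eqref{dB}, up to nonzero constants,
\[
D(w)(\xi)=2\langle w,\xi\rangle\,\ell(\xi)+\ell(w)|\xi|^2,\qquad
D(\partial/\partial t)(\xi)=|\xi|^2 .
\]
In orthonormal coordinates with $\ell$ proportional to $\xi_1$, the cubic form is a nonzero multiple of $\xi_1^3+\xi_1\xi_2^2$. The image of $D$ contains $3\xi_1^2+\xi_2^2$, $\xi_1\xi_2$ and $\xi_1^2+\xi_2^2$, so $D$ is surjective.
\end{proof}

\begin{thm}\label{thm:range}
On every Liouville manifold of dimension $n\ge3$ satisfying \eqref{cond}, the conditions $(1)$, $(2)$, $(3)$ of {\bf B} are equivalent. They imply $\tau_{m(n-1)-i+1}=r_i^m$ for $m\le k$ at every general point.
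\end{thm}
\begin{proof}
Let $k\le\kappa(M)$. Propositions~\ref{prop:mono} and \ref{prop:order}, applied to every $m\le k$, give
\[
r_{n-1}^1\le\dots\le r_1^1<r_{n-1}^2\le\dots\le r_1^k<r_{n-1}^{k+1}.
\]
This proves (2) and the last assertion. None of the first $k(n-1)$ conjugate times is resonant, so (3) follows from Theorem~\ref{thm:local}.

Let $k>\kappa(M)$. By Proposition~\ref{prop:reverse} and \eqref{base}, the function $r_{n-1}^{k+1}-r_1^k$ takes both signs on $SM$. By density and symmetry it takes both signs over one chamber, so it vanishes at some $v$ based at a general point. Thus (2) fails. The resonant time $t=r_1^k(v)=r_{n-1}^{k+1}(v)$ satisfies $r_i^m\le t$ for $m\le k$ and $r_i^m\ge t$ for $m>k$. Hence $t=\tau_{k(n-1)}(v)$, and (3) fails by Theorem~\ref{thm:local}.
\end{proof}

\section{Self-intersections of the conjugate loci}
In this section $M$ is an ellipsoid.

\subsection{Two geodesics with the same conjugate point}
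Consider the phase of a geodesic segment that starts at a general point. Let $a_n<c<d<a_0$, and suppose that $(c,d)$ does not meet $G$. Put $\Pi(z)=(z-a_0)(z-c)(z-d)(z-a_n)$ and $W=|\Pi|^{-1/2}$. The functions $F/\sqrt\Pi$ and $1/\sqrt\Pi$ are $O(z^{-2})$, so \eqref{cauchy} gives
\begin{equation}\label{abel}
\int_{a_n}^c\sqrt\lambda\,\omega\,W d\lambda=\int_d^{a_0}\sqrt\lambda\,\omega\,Wd\lambda,\qquad
\int_{a_n}^cWd\lambda=\int_d^{a_0}Wd\lambda .
\end{equation}

\begin{lemma}\label{lem:wrap}
Let $k\sqrt{a_0}\le(k+1)\sqrt{a_n}$. Suppose that $\omega\ge k\pi$ on $[a_n,c]$ and $\omega\le k\pi$ on $[d,a_0]$. Then $|\omega-k\pi|$ cannot equal $\pi$ throughout a subinterval of $[a_n,c]\cup[d,a_0]$ that is adjacent to $(c,d)$ and has length $d-c$.
\end{lemma}
\begin{proof}
By \eqref{abel} and Cauchy's theorem for $\sqrt z/\sqrt\Pi$ on $\HH$,
\begin{align*}
\Big(\int_{a_n}^c+\int_d^{a_0}\Big)\sqrt\lambda\,|\omega-k\pi|\,Wd\lambda
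&=k\pi\Big(\int_d^{a_0}-\int_{a_n}^c\Big)\sqrt\lambda\,Wd\lambda\\
&=k\pi\int_0^\infty\sqrt s\,W(-s)\,ds\le\frac{k\pi^2}{2\sqrt{a_n}},
\end{align*}
where we used $W(-s)\le(s+a_n)^{-2}$. On the other hand,
\[
(a_0-\lambda)(\lambda-a_n)\le(\sqrt{a_0}-\sqrt{a_n})^2\lambda .
\]
A subinterval as in the statement would therefore contribute at least
\[
\frac\pi{\sqrt{a_0}-\sqrt{a_n}}\int_0^1\frac{dx}{\sqrt{x(x+1)}}\ge\frac{k\pi}{\sqrt{a_n}}\cdot2\log(1+\sqrt2)
\]
to the left side. This is impossible, because $2\log(1+\sqrt2)>1.76>\pi/2$.
\end{proof}

\begin{prop}\label{prop:inj}
Let $k\sqrt{a_0}\le(k+1)\sqrt{a_n}$, let $p$ be general, and suppose that
\begin{equation}\label{sep}
r^{k-1}(\lambda_1(p),v)<r_i^k(v)<r^{k+1}(\lambda_n(p),v)\qquad\text{for all }v\in S_pM .
\end{equation}
Then the map $v\mapsto\gamma_v(r_i^k(v))$ is injective.
\end{prop}
\begin{proof}
Let $v$ and $\hat v$ have the same image $q$, and put $t=r_i^k(v)$ and $b=b_i(v)$. Objects belonging to $\hat v$ carry a hat. We may assume $b\le\hat b$. Put $\Delta=\Theta-\hat\Theta$ and
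\[
\Psi(z)=(F-\hat F)^2\,\frac{U_p}{Q}\,\frac{z-b}{z-\hat b}=\frac{(t-\hat t)^2}z+O(z^{-2}).
\]
We shall show that $\im\Psi\ge0$ on $\R$ and that the residues of $\Psi$ are nonpositive.

By \eqref{sep}, Lemma~\ref{lem:phase} and Corollary~\ref{cor:gap},
\begin{equation}\label{strips}
\begin{aligned}
k\pi&\le\omega\le(k+1)\pi&&\text{on }[a_n,b),\\
(k-1)\pi&\le\omega\le k\pi&&\text{on }(b,a_0],
\end{aligned}
\end{equation}
and $\omega(b)=k\pi$. The same holds with hats. Both $b$ and $\hat b$ lie between $\lambda_{i+1}$ and $\lambda_i$, at $p$ and at $q$. So the only point of $Z\cup\hat Z$ that can lie in $(b,\hat b)$ is $a_i$.

{\it Step 1: the points $a_m$.} We have $X(t,a_m)=Q'(a_m)u_m(p)u_m(q)/a_m$, which is the same for both geodesics. If $u_m(q)\ne0$, then \eqref{trig} gives $\cos\Theta(a_m)=\cos\hat\Theta(a_m)=\pm1$. Suppose $u_m(q)=0$. Then $U_q$ has at most a double root at $a_m$, so both cosines are bounded and both phases are continuous there. Moreover $U_pU_q<0$ on at least one side of $a_m$, so $\omega(a_m)$ and $\hat\omega(a_m)$ are odd multiples of $\pi/2$. In either case \eqref{strips} gives $\re\Delta(a_m)=0$ for $a_m\notin[b,\hat b]$.

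{\it Step 2: the interval $[b,\hat b]$.} Suppose $a_i\in[b,\hat b]$. Then $u_i(q)\ne0$; at an end point this follows from Lemma~\ref{lem:edge}(2). By Step 1, the pair $(\Theta(a_i),\hat\Theta(a_i))$ is either $(k\pi,k\pi)$ or $((k-1)\pi,(k+1)\pi)$.

In the second case $b<a_i<\hat b$. The interval $(b,a_i)$ misses $G$, while $\omega=(k-1)\pi$ on $(a_i,\hat b)\subset G$. Likewise $(a_i,\hat b)$ misses $\hat G$, while $\hat\omega=(k+1)\pi$ on $(b,a_i)\subset\hat G$. Taking for $(c,d)$ the shorter of the two intervals, we contradict Lemma~\ref{lem:wrap} for one of the geodesics. Hence $\Theta(a_i)=\hat\Theta(a_i)=k\pi$. Whether or not $a_i$ lies in $[b,\hat b]$, we conclude that
\begin{equation}\label{between}
\omega=k\pi\ \text{ on }G\cap(b,\hat b),\qquad\hat\omega=k\pi\ \text{ on }\hat G\cap(b,\hat b).
\end{equation}

{\it Step 3: the sign of $\im\Psi$.} Outside $[a_n,a_0]$ the function $\Psi$ is real. Inside,
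\[
\im\Psi=2\lambda\,(\omega-\hat\omega)\,(\eta-\hat\eta)\frac{U_p}Q\cdot\frac{\lambda-b}{\lambda-\hat b}.
\]
On $(b,\hat b)$ we have $\omega\le\hat\omega$. By \eqref{between} and Lemma~\ref{lem:phase}, also $\eta U_p/Q\ge0\ge\hat\eta U_p/Q$ there. The last factor is negative, so $\im\Psi\ge0$.

Let $\lambda\notin[b,\hat b]$. Then $\omega$ and $\hat\omega$ lie in the same interval $[m\pi,(m+1)\pi]$ from \eqref{strips}. There are three cases.
\begin{itemize}
\item If $U_pU_q<0$, then $\omega=\hat\omega=(m+\frac12)\pi$.
\item Let $U_pU_q>0$ and $\lambda<\lambda_n(p)$. Then $\omega$ and $\hat\omega$ are constant on $(a_n,\lambda]$, and they are equal by Step 1. The same applies to $[\lambda,a_0)$ if $\lambda>\lambda_1(p)$.
\item Let $U_pU_q>0$ and $\lambda_n(p)<\lambda<\lambda_1(p)$. By \eqref{sep}, $r^m(\lambda)<t<r^{m+1}(\lambda)$, and likewise with hats. By Lemma~\ref{lem:phase}, the points $(\omega,\eta U_p/Q)$ and $(\hat\omega,\hat\eta U_p/Q)$ lie on the same broken line. It consists of the downward ray from $(m\pi,0)$, the segment from there to $((m+1)\pi,0)$, and the upward ray from that point. Both coordinates are nondecreasing along this line, so $(\omega-\hat\omega)(\eta-\hat\eta)U_p/Q\ge0$.
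\end{itemize}
In all cases $\im\Psi\ge0$.

{\it Step 4: the poles.} By Lemma~\ref{lem:edge}, $\Psi$ is locally integrable except at the $a_m$ and, if $b<\hat b$, at $\hat b$. At $a_m\notin[b,\hat b]$ it is a simple pole plus an integrable term. The residue is nonpositive, because $\Delta(a_m)^2\le0$ and $U_p(a_m)/Q'(a_m)>0$. If $a_i\in[b,\hat b)$ or $a_i=b=\hat b$, then $\Delta(a_i)=0$ and there is no pole at $a_i$.

Let $b<\hat b$. If $U_p(\hat b)=0$, there is no pole at $\hat b$. Otherwise $U_pU_q>0$ at $\hat b$, and $\hat\Theta-k\pi=O(|\lambda-\hat b|^{3/2})$. Then
\[
\Delta^2U_p/Q=e+O(|\lambda-\hat b|^{1/2}),\qquad e=\lim_{\lambda\uparrow\hat b}(\Theta-k\pi)^2U_p/Q .
\]
For $\hat b\ne a_i$ this follows from Lemma~\ref{lem:edge}(1). For $\hat b=a_i$ it follows from \eqref{trig} and $\Theta(a_i)=k\pi$, which make $(\Theta-k\pi)^2/Q$ smooth. On $(b,\hat b)$, the function $\Theta-k\pi$ is real where $PQ>0$, and by \eqref{between} it is imaginary where $PQ<0$. Also $PU_p<0$ there. Hence $e\le0$.

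{\it Step 5: conclusion.} The coefficient of $1/z$ in \eqref{cauchy} gives
\[
(t-\hat t)^2=\sum e_j-\frac1\pi\int\im\Psi\,d\lambda .
\]
Every term on the right is nonpositive. So all of them vanish, and $\Psi\equiv0$ by \eqref{cauchy}. Thus $\Theta=\hat\Theta$, and \eqref{trig} gives $X=\hat X$ and $\sqrt P\,y=\sqrt{\hat P}\,\hat y$.

By \eqref{sep}, the only zero of $y(t,\cdot)$ in $[\lambda_n(p),\lambda_1(p)]$ is the simple zero $b$, and similarly for $\hat y$. Comparing zeros in this interval gives $P\cdot(\lambda-b)^2=\hat P\cdot(\lambda-\hat b)^2$. The $i$-th largest roots of the two sides are $b$ and $\hat b$. So $b=\hat b$, $P=\hat P$ and $y=\hat y$.

At $\lambda=\lambda_l(p)$ the initial conditions give $X=-\frac12U_p'(\lambda_l)\,d\lambda_l(v)\,y$. If $y(t,\lambda_l(p))\ne0$, it follows that $d\lambda_l(v)=d\lambda_l(\hat v)$. Otherwise $\lambda_l(p)=b$, and both sides vanish by \eqref{motion}. Therefore $v=\hat v$.
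\end{proof}

\subsection{Producing self-intersections}
\begin{prop}\label{prop:mirror}
Let $i=1$ or $k=1$, and put $j=k(n-1)-i+1$. Suppose that $r_i^k(v)>r^{k+1}(a_n,v)$ for some $v\in SM$ based at a point of $N_n$. Then $\Phi_j$ fails to be injective at some general point.
\end{prop}
\begin{proof}
At the points of $N_n$ with $u_0,\dots,u_{n-1}>0$, the eigenvalues of $B$ are simple. The last one is $a_n$, and its eigenvector is the unit normal $\mathbf n$ of $N_n$. Let $\mathcal O$ be the set of unit vectors at these points all of whose components $v_l$ are nonzero. By density and symmetry, $r_i^k-r^{k+1}(a_n,\cdot)$ is positive somewhere on a component of $\mathcal O$. The closure of that component contains $\mathbf n$ or $-\mathbf n$ at the vertex $(\sqrt{a_0},0,\dots,0)$, where the function is negative by \eqref{base}. So there is $v\in\mathcal O$, based at a point $p$, with
\[
t=r_i^k(v)=r^{k+1}(a_n,v).
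\]

The eigenvalues of $B_v$ strictly interlace those of $B$. In particular they are simple and exceed $a_n$. Hence $r_l^m(v)>t$ for all $l$ and all $m>k$. Since $i=1$ or $k=1$, $t$ is a simple conjugate time and $t=\tau_j(v)$. So $\Phi_j$ is smooth on a neighborhood of $v$ in $SM$. Let $V$ and $\beta$ belong to $b=b_i$. Then $\beta(0)\neq0$. By \eqref{Vr} and \eqref{string}, $\Phi_j|_{S_pM}$ is an immersion at $v$ with tangent hyperplane $V(t)^\perp$.

Along $\gamma_v$ the coordinate $u_n$ is a nonzero multiple of $y(\cdot,a_n)$. Thus $\gamma_v(t)\in N_n$ and $\dot u_n(t)\ne0$. Hence the mirror image $v'\ne v$ of $v$ in $N_n$ satisfies $\Phi_j(v')=\Phi_j(v)$.

The vector $V(t)$ is not parallel to $\mathbf n$, because it is orthogonal to $\dot\gamma_v(t)$. Nor is it orthogonal to $\mathbf n$. Indeed
\[
(a_n-b)\langle V(t),\mathbf n\rangle=\beta(t)\,\dot u_n(t),
\]
and $\beta(t)\ne0$ because $\beta$ and $y(\cdot,b)$ are independent solutions. So $V(t)^\perp$ differs from its mirror image, and the two branches meet transversally. This intersection persists when $p$ is moved to a nearby general point.
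\end{proof}

\subsection{Embedded conjugate loci}
\begin{thm}\label{thm:embed}
Let $n\ge3$. The maps $\Phi_1,\dots,\Phi_{k(n-1)}$ are injective at every general point if and only if $k\le\kappa(M)$.
\end{thm}
\begin{proof}
Let $k\le\kappa(M)$. By Propositions~\ref{prop:mono} and \ref{prop:order}, the hypotheses of Proposition~\ref{prop:inj} hold for every $r_i^m$ with $m\le k$. These are the first $k(n-1)$ conjugate times by Theorem~\ref{thm:range}.

Let $k>\kappa(M)$. The vector in Proposition~\ref{prop:reverse} is based at a point of $\Gamma_{1,n-1}\subset N_n$. So Proposition~\ref{prop:mirror} applies with $i=1$ and $j=k(n-1)$.
\end{proof}

The last theorem contains {\bf D}, together with its analogue for all the conjugate loci of a surface.

\begin{thm}\label{thm:quarter}
Let $k=1$ or $n=2$. If $a_0/a_n\le(1+1/k)^2$, then $\Phi_k$ is injective at every general point. For every $R>(1+1/k)^2$ there is an $n$-dimensional ellipsoid with $a_0/a_n=R$ on which this fails.
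\end{thm}
\begin{proof}
In both cases $\tau_k=r_{n-1}^k$. We verify \eqref{sep} for $i=n-1$. Put $t=r_{n-1}^k(v)$ and $b=b_{n-1}$. Then $\omega(b)=k\pi$, with $\omega\ge k\pi$ on $[a_n,b]$ and $\omega\le k\pi$ on $[b,a_0]$.

Suppose $t\ge r^{k+1}(\lambda_n(p))$. By Corollary~\ref{cor:gap}, $\omega\ge(k+1)\pi$ on $G_n$. Hence $b\notin G_n$, that is, $b>a_{n-1}$. Now \eqref{abel} with $(c,d)=(a_{n-1},b)$ gives $(k+1)\sqrt{a_n}<k\sqrt{a_0}$, contrary to the assumption.

The other inequality in \eqref{sep} is trivial for $k=1$. Let $n=2$, $k\ge2$, and suppose $t\le r^{k-1}(\lambda_1(p))$. Then $\omega\le(k-1)\pi$ on $G_1$, so $b<a_1$. Now \eqref{abel} with $(c,d)=(b,a_1)$ gives $k\sqrt{a_2}<(k-1)\sqrt{a_0}$. Together with the assumption this yields $k^2<k^2-1$, which is absurd. Thus Proposition~\ref{prop:inj} applies.

For the second assertion take $a_0=R$ and $a_n=1$, with $a_{n-2}$ close to $R$ and $a_{n-1}$ close to $1$. Along $\Gamma_{n-1,n}$ we have $b_{n-1}=a_{n-2}$, and $\nu=a_{n-1}a_n/f^2$ is close to $1$. So $r_{n-1}^k$ is close to $k\pi\sqrt R$, while $r^{k+1}(a_n)$ is close to $(k+1)\pi<k\pi\sqrt R$. Starting this geodesic at a point of $N_n$, we can apply Proposition~\ref{prop:mirror} with $i=n-1$ and $j=k$.
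\end{proof}

\end{document}
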